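\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\e}{{\rm e}}
\newcommand{\nn}{\nonumber}

\begin{document}

\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}
\vspace{20pt}

\begin{center}
{\large\bf Exact Trapping of Gauge Fields on a Gravitating Brane}
\end{center}

\vspace{10mm}
\begin{abstract}
We trap exactly massless gauge fields of any compact gauge group on a smooth
Randall-Sundrum brane, with the gravitational back-reaction included to all
orders. The mechanism rests on a composite 3-form $d\Phi\wedge F$ built from the
kink and the gauge field strength. Charged scalars and chiral fermions can be
added, and every solution of the resulting four-dimensional
Einstein-Yang-Mills-Higgs-Dirac theory lifts to an exact solution in five
dimensions. The matter spectrum on the flat brane has no ghosts, tachyons or
extra zero-modes. We also show that our action for the photon is the only one
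with this lifting property in a natural class of couplings to the kink.
\end{abstract}

\newpage

A warped fifth dimension can be infinite and still bind the graviton to a
3-brane \cite{RS}. For pure gravity this holds beyond the linear level, since any
Ricci-flat metric on the brane extends to an exact solution in the bulk
\cite{CHR}. A brane world made of bulk fields should have the same property for
gauge fields and the matter charged under them. Here one meets two obstacles. The
zero-mode of a bulk Maxwell field is not normalizable \cite{Pomarol,Bajc}, and its
energy-momentum tensor is incompatible with the five-dimensional Einstein
equations for the warped metric \cite{DuffLiu}.

Much work has been devoted to the first obstacle. Oda \cite{Oda} coupled the
Maxwell field to a 3-form potential through a topological term with coefficient
$m$. Working on a fixed metric with curvature scale $k$, he argued for a trapped
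vector of small squared mass $m^3/(m+k)$. Exactly massless modes are obtained from
a gauge coupling which depends on a scalar field
\cite{Kehagias,Ohta,Chumbes,Arai}, from tuned mass terms \cite{Ghoroku}, and from
couplings to the curvature \cite{Germani,Geometrical}.

The second obstacle has proved harder. L\"u and Pope \cite{LuPope} overcame it for
the graviphoton, which they obtained from a pair of 2-forms in gauged
supergravity. In this reduction and its extensions \cite{CLP,DLS,PPS} the vector
fields on the brane are Abelian members of the supergravity multiplet. Freitas,
Alencar and Landim \cite{Freitas} derived necessary conditions on the other
mechanisms from a part of the Einstein equations. Using all of these equations,
Alencar et al.\ \cite{End} have recently concluded that minimally and
non-minimally coupled Maxwell fields, scalars with a potential, and Dirac fermions
cannot be consistently localized.

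In this paper we remove both obstacles at once. Given any gravity-trapping kink
and any four-dimensional gauge theory of the form (\ref{S4}) below, which includes
the Standard Model, we write down a local, covariant and gauge-invariant action in
five dimensions. Its matter zero-modes are precisely the fields of the given
theory, and every solution of that theory coupled to gravity is an exact solution
of the five-dimensional equations. To our knowledge, such a result has not been
obtained before for a general non-Abelian group or for charged chiral matter.

Let us first describe the idea. Denote the fifth coordinate by $r$. A field
strength $F$ tangent to the brane exerts a pressure $-\frac12|F|^2$ in the $r$
direction. The Einstein equations require this pressure to vanish, and multiplying
the Maxwell action by a function of a scalar field cannot achieve that. Now
consider the 3-form $dr\wedge F$. Along the brane it has the same energy-momentum
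tensor as $F$, but its pressure in the $r$ direction is $+\frac12|F|^2$. Equal
amounts of the two therefore leave no pressure. A cancellation of this kind
underlies the reduction of \cite{LuPope}, where a 2-form proportional to $F$ has a
field strength proportional to $dr\wedge F$. Our observation is that no independent
form field is needed, because the kink $\Phi$ which makes the brane already
supplies the 3-form $d\Phi\wedge F$. This object is gauge covariant for any group,
and the gauge potential remains available for minimal coupling to matter.

We now specify the brane. It is a solution of
\begin{eqnarray}
S_0=\int d^5x\sqrt{-g}\,\Big[\frac{R}{2\kappa^2}-\frac12(\partial\Phi)^2
-V(\Phi)\Big]
\label{S0}
\end{eqnarray}
with $ds^2=\e^{-A(r)}\eta_{\mu\nu}dx^\mu dx^\nu+dr^2$ and $\Phi=\Phi_0(r)$, where
$-\infty<r<\infty$. The signature is mostly plus, $M,N,\dots$ are bulk indices,
$\mu,\nu,\dots$ are brane indices, and a prime means $d/dr$. The field equations
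are
\begin{eqnarray}
A''=\frac{2\kappa^2}{3}\Phi_0'^2,\qquad
\frac32A'^2=\kappa^2\Big(\frac12\Phi_0'^2-V\Big),\qquad
\Phi_0''-2A'\Phi_0'=\frac{dV}{d\Phi}.
\label{bg}
\end{eqnarray}
We take any smooth solution which is a monotonic kink and traps gravity,
\begin{eqnarray}
\Phi_0'>0,\qquad \ell\equiv\int_{-\infty}^{\infty}dr\,\e^{-A}<\infty .
\label{ell}
\end{eqnarray}
On the open interval of field values swept out by the kink we define three
coupling functions,
\begin{eqnarray}
\rho(\Phi)=\Phi_0^{-1}(\Phi),\qquad w(\Phi)=\e^{-A(\rho(\Phi))},\qquad
M(\Phi)=\frac34A'(\rho(\Phi)),
\label{functions}
\end{eqnarray}
where $\Phi_0^{-1}$ is the inverse function. Like $V$, they are from now on fixed
functions of the dynamical field $\Phi$.

An explicit family is provided by the walls of \cite{Gremm}. For $k,\beta>0$ and
$\varphi=\kappa\Phi/\sqrt{3\beta}$ one has
\begin{eqnarray}
&&V=\frac{3k^2}{\kappa^2}\Big(\frac{\cos^2\varphi}{2\beta}-2\sin^2\varphi\Big),
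\quad \sin\varphi_0=\tanh\frac{kr}{\beta},\quad
\e^{-A}=\cosh^{-2\beta}\frac{kr}{\beta},\nn\\
&&w=\cos^{2\beta}\varphi,\qquad d\rho=\frac{\beta\,d\varphi}{k\cos\varphi},\qquad
M=\frac32k\sin\varphi .
\label{example}
\end{eqnarray}
As $\beta\to0$ the warp function tends to the Randall-Sundrum one, $A=2k|r|$, so
the brane may be as thin as we like.

The theory which we want to find on the brane is
\begin{eqnarray}
S_4&=&\int d^4x\sqrt{-\hat g}\,\Big[\frac{\hat R}{2\kappa_4^2}
+\hat{\cal L}\Big],\qquad \kappa_4^2=\frac{\kappa^2}{\ell},\nn\\
\hat{\cal L}&=&-\frac12\sum_{p=0}^2|\hat\omega_p|^2
-\frac12\big(\bar\psi\gamma^\mu\hat D_\mu\psi
-\hat D_\mu\bar\psi\,\gamma^\mu\psi\big)-\bar\psi Y(\sigma)\psi .
\label{S4}
\end{eqnarray}
Here $\hat\omega_2=f$ is the field strength of a gauge field $a_\mu$ of a compact
group, with the coupling constants absorbed in the generators. The real scalars
$\sigma$ lie in any representation, $\hat\omega_1=\hat D\sigma$, and
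$\hat\omega_0=\sqrt{2U(\sigma)}$ with $U\ge0$ an invariant potential. For a
$p$-form we write
$|\omega|^2=\langle\omega,\omega\rangle
=\frac1{p!}\omega_{M_1\dots M_p}\omega^{M_1\dots M_p}$, summed over internal
indices. Hatted forms are contracted with $\hat g_{\mu\nu}$.

All the fermions are collected in $\psi$, with $\bar\psi=i\psi^\dagger\gamma^0$,
and their chiralities are specified by
\begin{eqnarray}
\gamma_5\psi=\epsilon\psi .
\label{chirality}
\end{eqnarray}
The constant Hermitian matrix $\epsilon$ acts on the internal indices, commutes
with the gauge generators and obeys $\epsilon^2=1$. The Yukawa matrix $Y(\sigma)$
also acts on the internal indices. It is Hermitian and gauge covariant, and it
anticommutes with $\epsilon$. If $\psi_1$ and $\psi_2$ obey (\ref{chirality}), then
$\gamma_5\epsilon\,\psi_2=\psi_2$ and $\bar\psi_1\gamma_5\epsilon=-\bar\psi_1$.
Hence
\begin{eqnarray}
\bar\psi_1K\psi_2=0\qquad\mbox{whenever}\quad[K,\gamma_5\epsilon]=0 .
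\label{bilinear}
\end{eqnarray}

We can now write the five-dimensional action. We introduce a bulk gauge field
${\cal A}_M$ with field strength $F$, scalars $\Sigma$, and unconstrained Dirac
fermions $\Psi$, in the same representations as above. With
$N=g^{MP}\partial_M\rho(\Phi)\,\partial_P\rho(\Phi)$, the action is
\begin{eqnarray}
S&=&S_0+\int d^5x\sqrt{-g}\,({\cal L}_B+{\cal L}_F),\nn\\
{\cal L}_B&=&-\frac{w}{4\ell}\big(|F|^2+|d\rho\wedge F|^2\big)
-\frac{1}{2\ell}|D\Sigma|^2-\frac{3-N}{2\ell w}\,U(\Sigma),
\label{S5}\\
{\cal L}_F&=&-\frac1\ell\Big[\frac12\big(\bar\Psi\Gamma^MD_M\Psi
-D_M\bar\Psi\,\Gamma^M\Psi\big)+M\bar\Psi\epsilon\Psi
+\frac{5-N}{4\sqrt w}\,\bar\Psi Y(\Sigma)\Psi\Big].\nn
\end{eqnarray}
The term $M\bar\Psi\epsilon\Psi$ is a kink mass of Jackiw-Rebbi type \cite{JR}.
That it should be proportional to $A'$, and that the gauge kinetic term should
carry the weight $\e^{-A}$, was found in \cite{Freitas}. The new terms are those
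containing $d\rho$. For the wall (\ref{example}) with $\beta=1$, for instance, the
gauge field Lagrangian is simply
\begin{eqnarray}
-\frac k8\cos^2\varphi\,|F|^2-\frac1{8k}|d\varphi\wedge F|^2 .
\label{simple}
\end{eqnarray}
Setting $\omega_2=F$, $\omega_1=D\Sigma$ and $\omega_0=\sqrt{2U(\Sigma)}$, we can
treat all the bosons together:
\begin{eqnarray}
{\cal L}_B=-\frac1{4\ell}\sum_{p=0}^2w^{p-1}
\Big[(3-p)|\omega_p|^2+(p-1)|d\rho\wedge\omega_p|^2\Big].
\label{LB}
\end{eqnarray}

Our ansatz is
\begin{eqnarray}
&&ds^2=\e^{-A(r)}\hat g_{\mu\nu}(x)dx^\mu dx^\nu+dr^2,\qquad
\Phi=\Phi_0(r),\nn\\
&&{\cal A}_\mu=a_\mu(x),\qquad{\cal A}_r=0,\qquad\Sigma=\sigma(x),\qquad
\Psi=\e^{A(r)/4}\psi(x),
\label{ansatz}
\end{eqnarray}
with $\psi$ subject to (\ref{chirality}). The main result is the following.

\medskip
\noindent{\it The fields (\ref{ansatz}) solve all the equations of motion of
(\ref{S5}) if and only if $\hat g_{\mu\nu}$, $a_\mu$, $\sigma$ and $\psi$ solve the
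equations of motion of (\ref{S4}).}
\medskip

To prove this we examine the equations one at a time. In each case we vary the
action first, with an arbitrary compactly supported variation, and insert the
ansatz afterwards. On (\ref{ansatz}) we have $d\rho=dr$, $N=1$, $w=\e^{-A}$ and
$\omega_p=\hat\omega_p$, so that
\begin{eqnarray}
\sqrt{-g}=w^2\sqrt{-\hat g},\qquad
|\omega_p|^2=|d\rho\wedge\omega_p|^2=w^{-p}|\hat\omega_p|^2 .
\label{scaling}
\end{eqnarray}

We begin with the Dirac equation. In the frame adapted to the metric,
$\Gamma_\mu=w^{1/2}\gamma_\mu$, $\Gamma_r=\gamma_5$ and
\begin{eqnarray}
D_\mu=\hat D_\mu-\frac14A'\,\Gamma_\mu\Gamma_r,\qquad D_r=\partial_r .
\label{spin}
\end{eqnarray}
Therefore
\begin{eqnarray}
\big(\Gamma^MD_M+M\epsilon+w^{-1/2}Y\big)\Psi
&=&w^{-3/4}\big(\gamma^\mu\hat D_\mu+Y\big)\psi\nn\\
&&+\,\frac34A'w^{-1/4}(\epsilon-\gamma_5)\psi .
\label{Dirac}
\end{eqnarray}
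The last term vanishes by (\ref{chirality}), so the Dirac equations in five and
four dimensions are equivalent. We may assume them in what follows. In particular,
${\cal L}_F=0$.

Next we vary ${\cal A}_M$ and $\Sigma$. Since $\omega_p$ has no leg along $dr$, only
the tangential part of $\delta\omega_p$ contributes to the variation of either term
in (\ref{LB}). At each $r$ this part is the four-dimensional variation of
$\hat\omega_p$ induced by $\delta{\cal A}_\mu(x,r)$ and $\delta\Sigma(x,r)$. The
remaining variation $\delta{\cal A}_r$ multiplies only $\bar\psi\gamma_5T\psi$, with
$T$ a generator, and this is zero by (\ref{bilinear}). Counting the powers of $w$,
we find
\begin{eqnarray}
\delta S=\int dr\,\frac w\ell\int d^4x\sqrt{-\hat g}\;\delta\hat{\cal L}.
\label{matter}
\end{eqnarray}
Thus the Yang-Mills and Higgs equations, with their sources, are equivalent to the
four-dimensional ones.

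We turn to the equation for $\Phi$. The contribution of $S_0$ vanishes for every
$\hat g_{\mu\nu}$ by the last equation in (\ref{bg}). In the matter action we put
$\delta\rho=\delta\Phi/\Phi_0'$ and use
\begin{eqnarray}
\delta w=w'\delta\rho,\qquad\delta N=2\partial_r\delta\rho,\qquad
\delta|d\rho\wedge\omega_p|^2=2|\omega_p|^2\partial_r\delta\rho .
\end{eqnarray}
The derivatives $\partial_\mu\delta\rho$ drop out because $dx^\mu\wedge\omega_p$ is
orthogonal to $dr\wedge\omega_p$. The variation of $M$ multiplies
$\bar\psi\epsilon\psi$, which is zero by (\ref{bilinear}). What remains is
\begin{eqnarray}
\delta S=\frac1{2\ell}\int d^4x\sqrt{-\hat g}\,
\Big[\bar\psi Y\psi-\sum_p(p-1)|\hat\omega_p|^2\Big]
\int dr\,\partial_r(w\,\delta\rho)=0 .
\label{kink}
\end{eqnarray}
The trapped fields therefore exert no force on the kink.

It remains to check the Einstein equations. For the metric (\ref{ansatz}) one has
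$G_{\mu r}=0$ and
\begin{eqnarray}
G_{\mu\nu}=\hat G_{\mu\nu}+\frac32(A'^2-A'')\,w\,\hat g_{\mu\nu},\qquad
G_{rr}=\frac32A'^2-\frac{\hat R}{2w}.
\end{eqnarray}
After subtracting (\ref{bg}) we are left with
\begin{eqnarray}
\hat G_{\mu\nu}=\kappa^2T_{\mu\nu},\qquad T_{\mu r}=0,\qquad
-\frac{\hat R}{2w}=\kappa^2T_{rr},
\label{Einstein}
\end{eqnarray}
where $T_{MN}$ is the energy-momentum tensor of ${\cal L}_B+{\cal L}_F$. Let
$t_{\mu\nu}$ be that of $\hat{\cal L}$, and let $t=\hat g^{\mu\nu}t_{\mu\nu}$. We
shall show that
\begin{eqnarray}
T_{\mu\nu}=\frac{t_{\mu\nu}}{\ell},\qquad T_{\mu r}=0,\qquad
T_{rr}=\frac{t}{2\ell w}.
\label{T}
\end{eqnarray}
Then the first equation in (\ref{Einstein}) is the four-dimensional Einstein
equation $\hat G_{\mu\nu}=\kappa_4^2t_{\mu\nu}$, the second holds identically, and
the third is the trace of the first.

A term $-\frac c2|\Omega|^2$, where the function $c$ and the form $\Omega$ do not
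involve the metric, contributes
\begin{eqnarray}
c\,\Big[\langle\iota_M\Omega,\iota_N\Omega\rangle-\frac12g_{MN}|\Omega|^2\Big]
\label{formT}
\end{eqnarray}
to $T_{MN}$. Here $\iota_M$ denotes contraction with $\partial_M$. Let
$t^{(p)}_{\mu\nu}$ be the contribution of $\hat\omega_p$ to $t_{\mu\nu}$. Its trace
is $t^{(p)}=(p-2)|\hat\omega_p|^2$. For both $\Omega=\omega_p$ and
$\Omega=dr\wedge\omega_p$, the bracket in (\ref{formT}) has $\mu\nu$ components
$w^{1-p}t^{(p)}_{\mu\nu}$ and vanishing $\mu r$ components. Its $rr$ component is
$-\frac12w^{-p}|\hat\omega_p|^2$ in the former case and
$+\frac12w^{-p}|\hat\omega_p|^2$ in the latter. The weights in (\ref{LB}) now give
\begin{eqnarray}
T^{(p)}_{\mu\nu}&=&\frac{(3-p)+(p-1)}{2\ell}\,t^{(p)}_{\mu\nu}
=\frac{t^{(p)}_{\mu\nu}}{\ell},\nn\\
T^{(p)}_{rr}&=&\frac{(p-1)-(3-p)}{4\ell w}\,|\hat\omega_p|^2
=\frac{t^{(p)}}{2\ell w},
\label{TB}
\end{eqnarray}
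as required.

For the fermions, since ${\cal L}_F=0$, the symmetric energy-momentum tensor is
\begin{eqnarray}
T^F_{MN}=\frac1{2\ell}\Big[\bar\Psi\Gamma_{(M}D_{N)}\Psi
-D_{(M}\bar\Psi\,\Gamma_{N)}\Psi
-\frac{\partial_M\rho\,\partial_N\rho}{\sqrt w}\,\bar\Psi Y\Psi\Big].
\label{TF}
\end{eqnarray}
The $A'$ term in (\ref{spin}) enters through
$\{\Gamma_M,\Gamma_{Nr}\}=2\Gamma_{MNr}$, which is antisymmetric in $M,N$ and drops
out. The $r$-derivatives of the real profile $\e^{A/4}$ cancel between the first
two terms. The $\mu\nu$ components are then $t^F_{\mu\nu}/\ell$, because the factor
$w^{1/2}$ in $\Gamma_\mu$ cancels the squared profile. The $\mu r$ components are
proportional to
$\bar\psi\gamma_5\hat D_\mu\psi-\hat D_\mu\bar\psi\,\gamma_5\psi$. They vanish by
(\ref{bilinear}), since $\hat D_\mu\psi$ also obeys (\ref{chirality}). Finally
$T^F_{rr}=-\bar\psi Y\psi/(2\ell w)$, while the Dirac equation gives
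$t^F=-\bar\psi Y\psi$. This establishes (\ref{T}) and completes the proof.

Charged black holes, gravitating monopoles and Yang-Mills cosmologies thus all
become exact solutions in five dimensions. Matter in the zero-modes does not excite
any other Kaluza-Klein mode, so its Coulomb and Newton laws receive no classical
correction from the fifth dimension. By (\ref{matter}) the gauge couplings are
universal.

Let us next check that these fields are localized, and find the rest of the matter
spectrum. On the ansatz, every term of $S_4$, including the Einstein term, appears
in $S$ multiplied by the same integral
\begin{eqnarray}
I=\frac1\ell\int_{-\infty}^\infty dr\,\e^{-A}=1 .
\label{norm}
\end{eqnarray}
All the zero-modes are therefore normalizable and have the same density as the
graviton. For the walls (\ref{example}) this density falls off as $\e^{-2k|r|}$.

We expand about the flat brane with $\Sigma=v$, where $U(v)=0$. The matter action
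begins at second order in the matter fields, so these do not mix linearly with the
metric or the kink. The latter sector is that of $S_0$, whose perturbations were
analyzed in \cite{DeWolfe,KKS}. Put $dz=\e^{A/2}dr$ and $\mu(z)=w^{3/2}/\ell$, so
that $\int\mu\,dz=1$. By (\ref{bg}) and (\ref{ell}), $A$ is convex and tends to
$+\infty$ at both ends, so $z$ covers the real line. On $L^2(\mu\,dz)$ consider
\begin{eqnarray}
Q=\partial_z,\qquad Q^\dagger=-\mu^{-1}\partial_z\,\mu .
\end{eqnarray}
The kernel of $Q$ consists of the constants. The kernel of $Q^\dagger$ is trivial,
since $\int dz/\mu=\infty$. Hence in the polar decomposition $Q={\cal U}|Q|$ the
operator ${\cal U}$ maps the orthogonal complement of the constants unitarily onto
the whole space.

Write $\Psi=w^{-1/4}\chi$ and $\chi=\chi_++\chi_-$, where
$\gamma_5\chi_\pm=\pm\epsilon\chi_\pm$. On the flat brane the bosonic action and
the quadratic part of the fermionic action are
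\begin{eqnarray}
S_B&=&\int d^4x\,dz\,\mu\,\Big[\hat{\cal L}_B
-\frac14\eta^{\nu\lambda}F_{\nu z}F_{\lambda z}-\frac12(D_z\Sigma)^2\Big],\nn\\
S_F&=&-\int d^4x\,dz\,\mu\,\Big[\bar\chi\big(\gamma^\nu\partial_\nu+Y(v)\big)\chi
+\bar\chi_-\epsilon Q\chi_++\bar\chi_+\epsilon Q^\dagger\chi_-\Big],
\end{eqnarray}
where $\hat{\cal L}_B$ is the bosonic part of $\hat{\cal L}$, evaluated on
${\cal A}_\nu$ and $\Sigma$ at fixed $z$. We expand ${\cal A}_\nu$, $\Sigma-v$,
$\chi_+$, ${\cal U}^\dagger{\cal A}_z$ and ${\cal U}^\dagger\chi_-$ in the spectral
representation of $|Q|$, whose spectral parameter we call $q\ge0$. The constant
mode gives exactly the matter fields of (\ref{S4}). The fields ${\cal A}_z$ and
$\chi_-$ have no such mode, so there is no extra scalar and no mirror fermion.

For $q>0$, choose gauge generators which diagonalize the four-dimensional vector
mass matrix. For a generator of mass $M_V$, let $b_\nu$, $\pi$ and $\theta$ be the
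modes of ${\cal A}_\nu$, ${\cal A}_z$ and the Goldstone field, with $\theta$ absent
if $M_V=0$. Their quadratic Lagrangian is
\begin{eqnarray}
-\frac12|db|^2-\frac14(\partial_\nu\pi-qb_\nu)^2
-\frac12(\partial_\nu\theta-M_Vb_\nu)^2-\frac12(q\theta-M_V\pi)^2 .
\end{eqnarray}
This describes a Stueckelberg vector of squared mass $M_V^2+q^2/2$ and, if
$M_V\neq0$, a scalar of squared mass $2M_V^2+q^2$. A Higgs scalar of mass $M_H$
gives modes of squared mass $M_H^2+q^2$. The fermion modes have the mass matrix
$Y(v)+q\epsilon$, whose square is $Y(v)^2+q^2$. All the kinetic terms have the
right sign and no squared mass is negative. The zero-modes of the unbroken gauge
fields are exactly massless for every $k$ and every thickness of the brane.

One may ask how much freedom there is in the gauge field action. Put
$X=(\partial\Phi)^2$. The most general parity-even Lagrangian which is quadratic in
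a $U(1)$ field strength, and otherwise depends only on $g_{MN}$, $\Phi$ and
$\partial_M\Phi$, is
\begin{eqnarray}
{\cal L}=-\frac14Z(\Phi,X)F_{MN}F^{MN}
-\frac12\tilde Z(\Phi,X)\,\partial^M\Phi\,\partial_N\Phi\,F_{MP}F^{NP}.
\label{general}
\end{eqnarray}
The scalar couplings of \cite{Kehagias,Ohta,Chumbes,Arai} are of the type
$Z=Z(\Phi)$, $\tilde Z=0$. We have the following converse to the main result.

\medskip
\noindent{\it Suppose that $S_0$ coupled to (\ref{general}) has a solution of the
form (\ref{ansatz}) with $f_{\mu\nu}f^{\mu\nu}\neq0$ at some point. Then along the
kink
\begin{eqnarray}
Z=c\,w,\qquad 2X\frac{\partial Z}{\partial X}=Z,
\label{conditions}
\end{eqnarray}
with $c$ a constant. If in addition (\ref{general}) is at most quadratic in time
derivatives, it is a constant multiple of the gauge field Lagrangian in
(\ref{S5}).}
\medskip

Indeed, $\partial^M\Phi F_{MP}=0$ on the ansatz, so the $\tilde Z$ term and its
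first variation vanish. We obtain
\begin{eqnarray}
T_{\mu\nu}=\frac Zw\,t^{(2)}_{\mu\nu},\qquad
T_{rr}=\frac1{4w^2}\Big(2X\frac{\partial Z}{\partial X}-Z\Big)
f_{\mu\nu}f^{\mu\nu}.
\end{eqnarray}
At the given point $t^{(2)}_{\mu\nu}\neq0$, and $\hat G_{\mu\nu}$ is independent of
$r$. The first equation in (\ref{Einstein}) therefore makes $Z/w$ constant. Its
trace gives $\hat R=0$, so the third equation gives $T_{rr}=0$. This proves
(\ref{conditions}), which no non-zero function of $\Phi$ alone can satisfy.

For the second assertion, work in a local Lorentz frame and take a pure electric
field $\vec E$ orthogonal to $\vec\nabla\Phi$. Then
${\cal L}=\frac12(Z-\dot\Phi^2\tilde Z)\vec E^2$ with
$X=|\vec\nabla\Phi|^2-\dot\Phi^2$. As $\vec E^2$ is already quadratic in time
derivatives, its coefficient cannot depend on $s=\dot\Phi^2$. This means
\begin{eqnarray}
Z(\Phi,X+s)=Z(\Phi,X)-s\,\tilde Z(\Phi,X)\qquad\mbox{for all }s\ge\max(0,-X).
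\end{eqnarray}
It follows that $Z=Z_0(\Phi)+Z_1(\Phi)X$ and $\tilde Z=-Z_1(\Phi)$, that is,
\begin{eqnarray}
{\cal L}=-\frac12Z_0|F|^2-\frac12Z_1|d\Phi\wedge F|^2 .
\label{Z01}
\end{eqnarray}
The conditions (\ref{conditions}) become $Z_0=Z_1\Phi_0'^2=cw/2$, which is the
claim.

We add some remarks. The first concerns the meaning of the relation
$Z_0=Z_1\Phi_0'^2$. For positive $Z_0$, $Z_1$ and any monotonic profile $\Phi(r)$,
the coefficient of the four-dimensional Maxwell term obeys a Bogomol'nyi
inequality,
\begin{eqnarray}
\int dr\,(Z_0+Z_1\Phi'^2)\ \ge\ 2\int d\Phi\,\sqrt{Z_0Z_1},
\end{eqnarray}
and the relation says that the kink saturates it. The effective gauge coupling is
then fixed by a topological charge and is stationary under deformations of the
wall, which explains why $F^2$ does not deform the wall. If $Z_0$ and $Z_1$ are
detuned, the photon stays massless and normalizable as long as the left-hand side
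is finite. Only the exact lifting is lost.

The second remark concerns the no-go results of \cite{End}. The tensor (\ref{T})
obeys the local sum rules of that paper. Among them is $T^\mu{}_\mu=2T^r{}_r$, a
relation known from brane cosmology \cite{Kanti}. The sum rules thus restrict the
Lagrangian without excluding gauge fields or scalar potentials. For fermions we
disagree with \cite{End}, where the obstruction is attributed to $T_{\mu r}$. As
shown after (\ref{TF}), this component vanishes for a chiral mode.

The obstruction for higher forms \cite{DuffLiu,End} is removed in the same way. On
a brane of space-time dimension $d>2$, let $\ell=\int dr\,w^{d/2-1}$. For a field
strength $\omega$ of degree $1\le p\le d-1$, take
\begin{eqnarray}
{\cal L}=-\frac{w^{p-1}}{2(d-2)\ell}
\Big[(d-1-p)|\omega|^2+(p-1)|d\rho\wedge\omega|^2\Big].
\end{eqnarray}
The weight in (\ref{matter}) becomes $w^{d/2-1}/\ell$, and the total derivative in
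(\ref{kink}) becomes $\partial_r(w^{d/2-1}\delta\rho)$. From (\ref{formT}) we get
$T_{\mu\nu}=t_{\mu\nu}/\ell$, $T_{\mu r}=0$ and $T_{rr}=t/[(d-2)\ell w]$, with
$t=(p-\frac d2)|\hat\omega|^2$. The third equation in (\ref{Einstein}) is again the
trace of the first, so every such form is trapped exactly.

The third remark explains why we have replaced the independent 3-form of
\cite{Oda} by a composite one. Let $B$ be the 1-form dual to its field strength.
With a suitable sign for $B$, the 3-form equation of that model reads $dB=-mF$, and
the Maxwell equation then becomes the Proca equation for $B$ with mass $m$. A
massless mode of helicity $\pm1$ with profile $u(r)$ would obey
$(\e^{-A}u')'=m^2\e^{-A}u$. For a non-zero real solution $\e^{-A}uu'$ is strictly
increasing, so $u^2$ grows toward at least one end of the line and
$\int u^2dr$ diverges. Without additional terms on the brane, that action has no
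normalizable, exactly massless photon.

The final remark concerns positivity and the limits of our result. Like the Skyrme
term \cite{Skyrme}, $|d\rho\wedge F|^2$ has four derivatives but is only quadratic
in time derivatives. It has the form of a 3-form kinetic term, so its contribution
to the energy is non-negative for every field configuration. The Higgs potential
behaves differently. It multiplies the kinetic term of $\Phi$ by
$1-U/(\ell w\Phi_0'^2)$. This factor is $1$ in the vacuum, but for the walls
(\ref{example}) it turns negative far from the brane wherever $U>0$. Some violation
of the energy conditions is unavoidable there. If $\hat u^\mu$ is a unit timelike
vector of $\hat g_{\mu\nu}$, then $n=(w^{-1/2}\hat u^\mu,1)$ is null and
\begin{eqnarray}
R_{MN}n^Mn^N=\frac1w\hat R_{\mu\nu}\hat u^\mu\hat u^\nu+\frac32A'' .
\end{eqnarray}
Since $wA''\to0$ for these walls, any matter action which lifts a
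potential-dominated solution to the metric (\ref{ansatz}) violates the null energy
condition at large $|r|$.

As in \cite{CHR,LuPope}, curved solutions generally lift to metrics which are
singular at $|r|=\infty$, and we make no claim about their stability. As in other
models with a field-dependent gauge coupling, the five-dimensional coupling grows
away from the brane. Our analysis is classical, and we have not identified a
symmetry which would protect the relations (\ref{functions}) against quantum
corrections.

To conclude, the composite 3-form $d\Phi\wedge F$ traps exactly massless gauge
fields of any compact group on any smooth monotonic kink that traps gravity, in
agreement with the full nonlinear field equations. Higgs fields and chiral fermions
can be included, so that the classical Standard Model coupled to general relativity
is an exact sector of a five-dimensional theory with an infinite extra dimension.
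Among the Lagrangians (\ref{general}) which are at most quadratic in time
derivatives, the gauge field action that achieves this is unique up to
normalization. It would be interesting to know whether the Bogomol'nyi relation
between its two terms has a supersymmetric origin.

\end{document}
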